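\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lev}{{\mathcal L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Disk comparison]{Short proofs of disk comparison for K\"ahler
manifolds and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott characterized lower bounds on holomorphic bisectional curvature by an
inequality on holomorphic disks, and proved that the inequality survives in
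noncollapsed Gromov-Hausdorff limits. We simplify both proofs. The inequality
comes from one second variation computation. It passes to limits because the
area of holomorphic disks is upper semicontinuous.
\end{abstract}

\maketitle

\section{Introduction}

Toponogov's theorem describes a lower sectional curvature bound through the
behavior of distance functions along geodesics. Lott \cite{Lott} found the
corresponding description for holomorphic bisectional curvature, with
holomorphic disks in place of geodesics. The purpose of this paper is to give
simpler proofs of his two main theorems.

The statements involve the following function of $r \ge 0$, which depends on
$K \in \R$:
\begin{equation} \label{F}
F_K(r) =
\begin{cases}
-\frac{4}{K} \log \cos \big( r \sqrt{K/2} \big) & \text{if } K > 0, \\
r^2 & \text{if } K = 0, \\
-\frac{4}{K} \log \cosh \big( r \sqrt{-K/2} \big) & \text{if } K < 0.
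\end{cases}
\end{equation}
When $K > 0$, we put $F_K(r) = \infty$ for $r \ge \pi/\sqrt{2K}$. For a point
$p$ of a metric space, write $d_p = d(p, \cdot)$ and
$d_{K,p}^2 = F_K \circ d_p$. Let $D \subset \C$ be the open unit disk. An
{\em embedded holomorphic disk} is an embedding $\iota$ of $\overline{D}$ that
is holomorphic on $D$. We let $dA$ be the two dimensional Hausdorff measure of
its image, pulled back to $D$. In a K\"ahler manifold this is the usual area.
The notation $BK \ge K$, for a lower bound on the holomorphic bisectional
curvature, is defined in (\ref{BK}).

\begin{theorem}[Lott] \label{smooth}
A complete K\"ahler manifold $M$ has $BK \ge K$ if and only if
\begin{equation} \label{disk}
\frac{1}{2\pi} \int_0^{2\pi} d_{K,p}^2 \big( \iota(e^{\sqrt{-1}\theta}) \big)
\, d\theta \; \le \; d_{K,p}^2(\iota(0)) +
\frac{2}{\pi} \int_D \log \frac{1}{|z|} \, dA
\end{equation}
for every $p \in M$ and every embedded holomorphic disk
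$\iota : \overline{D} \to M$.
\end{theorem}

We have arranged (\ref{disk}) so that each term lies in $[0, \infty]$. The
second theorem concerns limit spaces. Its first conclusion is due to Lee and Tam
\cite{LT}, following work of Liu \cite{Liu}.

\begin{theorem}[Lott] \label{limit}
Suppose that the complete pointed K\"ahler manifolds $(M_i, p_i, g_i)$ have
complex dimension $n$, and satisfy $BK \ge K$ and
$\vol(B(p_i,1)) \ge v_0 > 0$. Then a subsequence has a pointed Gromov-Hausdorff
limit $(X, p_\infty, d)$ such that
\begin{enumerate}
\item $X$ is a complex manifold, and
\item inequality (\ref{disk}) holds for every $p \in X$ and every embedded
holomorphic disk in $X$.
\end{enumerate}
\end{theorem}

Behind Theorem \ref{smooth} is an upper bound on the complex Hessian of
$d_{K,p}^2$. Away from the cut locus, this is a theorem of Tam and Yu \cite{TY},
extending work of Li and Wang \cite{LW}. Cao and Ni \cite{CN} proved it in the
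sense of currents when $K = 0$. Lott quotes the Tam-Yu theorem, and crosses the
cut locus by moving the basepoint and estimating the errors. We instead write
down a smooth upper support function that satisfies the sharp bound at the point
of contact. No comparison theorem is quoted and the cut locus plays no role. The
tools are classical: support functions go back to Calabi \cite{Calabi}, the
pairing of variations $V$ and $JV$ to Frankel \cite{Frankel}, and index forms
were used for K\"ahler comparison theorems by Ni and Zheng \cite{NZ}.

For Theorem \ref{limit}, Lott constructs a limiting Ricci flow, a limiting
complex structure and K\"ahler potentials on $X$. He identifies the Hausdorff
measure of a disk with the Laplacian of a potential. He then proves convergence
of potentials, using Hamilton's stability theorem for complex structures. We
need none of these steps. We choose holomorphic charts of uniform size on the
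$M_i$ before taking any limit. In such a chart, a piece of a disk in $X$ is also
a holomorphic curve in each $M_i$, and it is enough to show that its area does
not drop in the limit.

Like Lott, we rely on the local existence theorem for K\"ahler-Ricci flow in
\cite{LT}, which we do not reprove. We use no result on the structure of limit
spaces. We keep two ideas from \cite{Lott}: the logarithm of the volume form is
integrable in time, as was also used by Liu and Sz\'ekelyhidi \cite{LS}, and a
lower Ricci bound along the flow compares Hausdorff measures. Taking holomorphic
charts at a positive time of the flow is a device found in \cite{CT, LS}.

The paper is arranged as follows. Section \ref{facts} collects some elementary
formulas. Section \ref{comparison} contains the proof of Theorem \ref{smooth}.
In Section \ref{limits} we prove Theorem \ref{limit} by showing that
\begin{itemize}
\item uniform holomorphic charts on the $M_i$ converge to an atlas on $X$, and
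\item in these charts, the area of a holomorphic curve is upper semicontinuous.
\end{itemize}

\section{Some facts from Riemannian geometry and potential theory}
\label{facts}

Our sign convention is that $R(v,w,v,w)$ is the sectional curvature when $v, w$
are orthonormal. Let $\gamma : [0, \ell] \to M$ be a unit speed geodesic in a
complete Riemannian manifold. For a vector field $V$ along $\gamma$ with
$V(0) = 0$, let $L(V)$ be the length of $t \mapsto \exp_{\gamma(t)} V(t)$. The
first and second variation formulas are
\begin{equation} \label{variation}
\begin{split}
\frac{d}{d\epsilon} \Big|_{\epsilon = 0} L(\epsilon V)
& = \langle V(\ell), \gamma'(\ell) \rangle, \\
\frac{d^2}{d\epsilon^2} \Big|_{\epsilon = 0} L(\epsilon V)
& = \int_0^\ell \left( |V'|^2 - \langle V', \gamma' \rangle^2 -
R(V, \gamma', V, \gamma') \right) dt.
\end{split}
\end{equation}

Next, let $v, w \in T_qM$ with $|w| = 1$, and put $p = \exp_q(rw)$. As
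$r \to 0$,
\begin{equation} \label{taylor}
\Hess(d_p^2)(v,v) = 2|v|^2 - \frac23 r^2 R(v,w,v,w) + O(r^3).
\end{equation}
Indeed, the left-hand side is $2r \langle W'(r), v \rangle$, where $W$ is the
Jacobi field along the segment from $p$ to $q$ with $W(0) = 0$ and $W(r) = v$.
Let $S$ be the symmetric operator with $\langle Sv, v \rangle = R(v,w,v,w)$. In
a parallel frame, the Jacobi equation gives
$v = r(1 - \frac16 r^2 S + O(r^3)) W'(0)$ and
$W'(r) = (1 - \frac12 r^2 S + O(r^3)) W'(0)$, and (\ref{taylor}) follows.

Both theorems use the following form of Jensen's formula. Here
$\triangle = \partial_x^2 + \partial_y^2$, and an integral with no indicated
measure is taken with respect to $dx \, dy$.

\begin{lemma} \label{jensen}
Let $u \in C(\overline{D})$ and let $\mu$ be a positive Borel measure on $D$,
not necessarily locally finite. Suppose that
$\int u \triangle \chi \le 4 \int \chi \, d\mu$ for all nonnegative
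$\chi \in C_c^\infty(D)$. Then
\[
\frac{1}{2\pi} \int_0^{2\pi} u(e^{\sqrt{-1}\theta}) \, d\theta \le
u(0) + \frac{2}{\pi} \int_D \log \frac{1}{|z|} \, d\mu.
\]
\end{lemma}
\begin{proof}
For small $\epsilon > 0$, take smooth probability densities $\rho_0$ and
$\rho_1$ supported in $[\epsilon, 2\epsilon]$ and $[1/\epsilon, 2/\epsilon]$,
respectively. Solve $\eta'' = \rho_0 - \rho_1$ with $\eta(0) = \eta'(0) = 0$.
Then $\chi = \eta(-\log|z|)$ is constant near $0$, lies in $C_c^\infty(D)$ and
satisfies $0 \le \chi \le -\log|z|$. If $m(\tau)$ is the mean of $u$ over the
circle $|z| = e^{-\tau}$, then
\[
2\pi \int_0^\infty m \, (\rho_0 - \rho_1) \, d\tau = \int u \triangle \chi
\le 4 \int_D \log \frac{1}{|z|} \, d\mu.
\]
As $\epsilon \to 0$, the left-hand side tends to $2\pi (m(0) - u(0))$.
\end{proof}

\section{Disk comparison for K\"ahler manifolds} \label{comparison}

\subsection{The curvature condition}

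Let $(M,g,J)$ be a complete K\"ahler manifold. The holomorphic bisectional
curvature of real tangent vectors $v$ and $w$ is
\[
H(v,w) = R(v,Jv,w,Jw) = R(v,w,v,w) + R(Jv,w,Jv,w).
\]
As in \cite{LW, Lott, TY}, the condition $BK \ge K$ means that
\begin{equation} \label{BK}
H(v,w) \ge K \left( |v|^2 |w|^2 + \langle v, w \rangle^2 +
\langle Jv, w \rangle^2 \right)
\end{equation}
for all $v$ and $w$. Equality holds when the holomorphic sectional curvature is
the constant $2K$.

Suppose that $BK \ge K > 0$. Taking $V = \sin(\pi t/\ell) J\gamma'$ in
(\ref{variation}), along a minimizing geodesic, gives Tsukamoto's bound
$\diam(M) \le \pi/\sqrt{2K}$ \cite{Ts}. For $0 < K' < K$, the function $F_{K'}$
is smooth on $[0, \pi/\sqrt{2K}]$, and it increases to $F_K$ as $K' \uparrow K$.
By monotone convergence, (\ref{disk}) for all such $K'$ implies (\ref{disk}) for
$K$. Hence in proving (\ref{disk}), for a manifold or for a limit, we may assume
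that
\begin{equation} \label{diam}
\text{if $K > 0$, all diameters are at most a fixed number less than }
\pi/\sqrt{2K}.
\end{equation}

For a smooth function $f$, put
$\Lev f(v) = \Hess f(v,v) + \Hess f(Jv,Jv)$. If $\iota$ is a holomorphic map
from an open subset of $\C$ to $M$, then $\iota_y = J \iota_x$. Since
$\nabla J = 0$, we have $\nabla_x \iota_x + \nabla_y \iota_y = 0$, and so
\begin{equation} \label{levi}
\triangle (f \circ \iota) = \Lev f(\iota_x).
\end{equation}

\subsection{The differential inequality}

\begin{proposition} \label{differential}
Suppose that $M$ has $BK \ge K$ and satisfies (\ref{diam}). Let
$\Omega \subset \C$ be open and let $\iota : \Omega \to M$ be holomorphic, with
$\iota^* g = \lambda |dz|^2$. Then for every $p \in M$,
\[
\triangle \left( d_{K,p}^2 \circ \iota \right) \le 4 \lambda
\]
as distributions on $\Omega$.
\end{proposition}
\begin{proof}
We claim that near any $q \in M$ there is a smooth function $f$ with
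\begin{equation} \label{support}
f \ge d_{K,p}^2, \qquad f(q) = d_{K,p}^2(q), \qquad
\Lev f(v) \le 4|v|^2 \text{ for all } v \in T_qM.
\end{equation}
If $q = p$, take $f = d_{K,p}^2$, whose Hessian at $p$ is $2g$. Otherwise, let
$\gamma : [0,\ell] \to M$ be any minimizing unit speed geodesic from $p$ to $q$.

Let $s$ solve $s'' = -\frac{K}{2} s$ with $s(0) = 0$ and $s'(0) = 1$, and put
$c = s'$. Both functions are positive on $(0, \ell]$, by (\ref{diam}). From
$c^2 + \frac{K}{2} s^2 = 1$, we get
\[
F_K' = \frac{2s}{c}, \qquad F_K'' = \frac{2}{c^2}, \qquad
(sc)' = 2c^2 - 1, \qquad (sc)'' = -2K sc.
\]
Write $v \in T_qM$ as $v_1 + v_2$, with $v_1$ in the complex line spanned by
$\gamma'(\ell)$ and $v_2$ orthogonal to this line. Extend $v_1$ and $v_2$ to
parallel fields along $\gamma$, and put
\[
V_v = a v_1 + b v_2, \qquad
a(t) = \frac{s(t)c(t)}{s(\ell)c(\ell)}, \qquad b(t) = \frac{s(t)}{s(\ell)}.
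\]
The map $v \mapsto V_v$ is linear and commutes with $J$. For small $v$, define
$\varrho(\exp_q v) = L(V_v)$. This is the length of a curve from $p$ to
$\exp_q v$. Thus $\varrho$ is smooth near $q$, with $\varrho \ge d_p$ and
$\varrho(q) = \ell$.

Apply (\ref{variation}) to $V_v$ and $JV_v$. The first variations give
$d\varrho(v)^2 + d\varrho(Jv)^2 = |v_1|^2$. Adding the second variations and
using (\ref{BK}) gives
\begin{align*}
\Lev \varrho(v)
& = \int_0^\ell \left( (a')^2 |v_1|^2 + 2 (b')^2 |v_2|^2 -
H(V_v, \gamma') \right) dt \\
& \le |v_1|^2 \int_0^\ell \left( (a')^2 - 2K a^2 \right) dt +
2 |v_2|^2 \int_0^\ell \left( (b')^2 - \tfrac{K}{2} b^2 \right) dt \\
& = a'(\ell) |v_1|^2 + 2 b'(\ell) |v_2|^2,
\end{align*}
since the last two integrands are $(aa')'$ and $(bb')'$. Put
$f = F_K \circ \varrho$. With $s$ and $c$ evaluated at $\ell$, the chain rule
yields
\[
\Lev f(v) \le \frac{2}{c^2} |v_1|^2 + \frac{2s}{c}
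\left( \frac{2c^2 - 1}{sc} |v_1|^2 + \frac{2c}{s} |v_2|^2 \right) = 4|v|^2.
\]
As $F_K$ is increasing, this proves (\ref{support}).

Locally on $\Omega$, choose a smooth $P$ with $\triangle P = 4\lambda$, and put
$u = P - d_{K,p}^2 \circ \iota$. By (\ref{levi}) and (\ref{support}), the
continuous function $u$ is touched from below at each point by a smooth function
whose Laplacian is nonnegative at that point. Hence $u + \epsilon |z|^2 - h$ has
no local maximum if $\epsilon > 0$ and $h$ is harmonic. Letting
$\epsilon \to 0$, we see that $u - h$ obeys the maximum principle. So $u$ is
subharmonic, and $\triangle u \ge 0$ as a distribution.
\end{proof}

\subsection{The integral inequality and its converse}

\begin{proof}[Proof of Theorem \ref{smooth}]
If $BK \ge K$, then (\ref{disk}) follows from Proposition \ref{differential} and
Lemma \ref{jensen}, since $dA = \lambda \, dx \, dy$.

Conversely, assume (\ref{disk}). Take unit vectors $v, w \in T_qM$, and a
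holomorphic embedding $\iota$ of a neighborhood of $0 \in \C$ with
$\iota(0) = q$ and $\iota_x(0) = v$. For small $r > 0$, put $p = \exp_q(rw)$, so
that $f = d_{K,p}^2$ is smooth near $q$. By (\ref{levi}), inequality
(\ref{disk}) for the disk $z \mapsto \iota(\epsilon z)$ reads
\[
f(q) + \frac{\epsilon^2}{4} \Lev f(v) \le f(q) + \epsilon^2 + o(\epsilon^2).
\]
Thus $\Lev f(v) \le 4$. On the other hand, $F_K(r)$ is a smooth function of
$r^2$, with expansion $r^2 + \frac{K}{12} r^4 + O(r^6)$, and the gradient of
$d_p^2$ at $q$ is $-2rw$. So (\ref{taylor}) and the chain rule give
\[
\Lev f(v) = 4 + \frac23 r^2 \Big( K \big( 1 + \langle v,w \rangle^2 +
\langle Jv,w \rangle^2 \big) - H(v,w) \Big) + O(r^3).
\]
Letting $r \to 0$ proves (\ref{BK}).
\end{proof}

\section{Noncollapsed limits} \label{limits}

\subsection{Local Ricci flow and holomorphic coordinates}

We first state the results that we quote. Time is normalized so that
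$\partial_t g = -2\Ric$. A ball without a subscript is taken in the initial
metric. We write $\B$ for the open unit ball of $\C^n$ and $g_E$ for its
Euclidean metric.

\medskip
\noindent (A) {\em Local existence} (Lee-Tam). Given $n$, $K$, $v_0$ and $r$,
there are $C_0, T > 0$ with the following property. If $(M,g)$ is a complete
$n$-dimensional K\"ahler manifold with $BK \ge K$ and $\vol(B(p,1)) \ge v_0$,
then there is a K\"ahler-Ricci flow $g(t)$ on $B(p,r) \times [0,T]$ with
$g(0) = g$ and
\[
|\Rm| \le C_0/t, \qquad \Ric \ge -C_0, \qquad \inj \ge \sqrt{t/C_0}.
\]
For noncompact $M$ this is \cite[Theorem 1.2(I)]{LT}, after scaling. For compact
$M$ it is \cite[Theorem 1.3 and Proposition 2.2]{LT}, applied to the usual
short-time solution. The volume hypothesis there follows from Bishop-Gromov
comparison.

\medskip
\noindent (B) {\em Shrinking balls} (Hamilton, Perelman; see
\cite[Corollary 3.3]{ST1}). If a Ricci flow has $|\Rm| \le C_0/t$, and $B(y,r)$
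is relatively compact in its domain, then
$B_{g(t)}(y, r - \beta \sqrt{C_0 t}) \subset B(y,r)$, where $\beta = \beta(n)$.

\medskip
\noindent (C) {\em Derivative estimates} (Shi \cite{Shi}). If a Ricci flow has
$|\Rm| \le C_0/t$, and $B_{g(t/2)}(y, \frac12)$ is relatively compact in its
domain, then $|\nabla^j \Rm|(y,t) \le C(n,j,C_0) \, t^{-1-j/2}$ for all $j$,
provided that $t \le 1$.

\medskip
\noindent (D) {\em Uniform holomorphic coordinates} (Tian-Yau
\cite[Proposition 1.2]{TiY}; see also \cite[Theorem 9]{WY}). Let $B_h(x,r)$ be a
relatively compact ball in an $n$-dimensional K\"ahler manifold with metric $h$.
Suppose that $\inj(x) \ge r$, and that $|\nabla^j \Rm| \le A_j$ on the ball for
all $j \ge 0$. Then there is a holomorphic embedding $\psi : \B \to B_h(x,r)$
with $\psi(0) = x$, $\psi^* h \ge C^{-1} g_E$ and
$\| \psi^* h \|_{C^1(\B)} \le C$, where $C$ depends only on $n$, $r$ and the
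$A_j$.

\medskip
The references for (D) deal with complete manifolds, so we recall the argument,
which is local. Take normal coordinates $\zeta^1, \ldots, \zeta^n$ from a unitary
frame at $x$. Given $m$ and $\epsilon$, scaling $h$ by a large factor that
depends only on the data makes $(h,J)$ $\epsilon$-close in $C^m$ to the standard
structure on $\{|\zeta| < 4\}$. For small $\epsilon$, the function $|\zeta|^2$ is
then uniformly strictly plurisubharmonic and $\Ric$ is small. H\"ormander's
theorem, with weight $|\zeta|^2$, solves
$\overline{\partial} u^a = \overline{\partial} \zeta^a$ on $\{|\zeta| < 3\}$ with
$\|u^a\|_{L^2} = O(\epsilon)$. For large $m$, interior elliptic estimates give
$\|u^a\|_{C^2} = O(\epsilon)$ on $\{|\zeta| \le 2\}$. One takes $\psi$ to be the
inverse of $\zeta - u + u(x)$.

\subsection{Charts on the limit}

\begin{proof}[Proof of Theorem \ref{limit}(1)]
Since $\Ric(g_i) \ge (n+1)K$, Gromov's compactness theorem lets us assume that
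$(M_i, p_i, d_i)$ converges to a proper metric space $(X, p_\infty, d)$. Here
$d_i$ is the distance function of $g_i$. Convergence of points and maps will be
understood with respect to fixed Gromov-Hausdorff approximations.

Fix a positive integer $k$. Let $g_i(t)$ be the flow given by (A) on
$B(p_i, k+4) \times [0,T]$. Decrease $T$ so that $T \le 1$ and
$\beta \sqrt{C_0 T} \le \frac12$. In what follows, $C$ and $\delta$ denote
positive constants that depend only on $n$, $K$, $v_0$ and $k$.

Given $x \in B(p_\infty, k)$, choose $x_i \in B(p_i,k)$ converging to $x$. By
(B), we have $B_{g_i(t)}(y, \frac12) \subset B(y,1)$ for $y \in B(x_i,1)$ and
$t \le T$. In particular, (C) applies on $B(x_i,1)$. Applying (D) to $g_i(T)$
gives holomorphic embeddings
\[
\psi_i : \B \to B(x_i,1), \qquad \psi_i(0) = x_i.
\]
Put $h_i(t) = \psi_i^* g_i(t)$. By (A), we have
$-(C/t) h_i \le \partial_t h_i \le C h_i$. Integrating, and using the bounds
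from (D) at time $T$, we obtain
\begin{equation} \label{metrics}
\delta^2 g_E \le h_i(t) \le C t^{-C} g_E, \qquad h_i(t) \le e^{Ct} h_i(0).
\end{equation}
The lower bound holds at $t = 0$ as well.

The first upper bound in (\ref{metrics}), together with (B), gives
\begin{equation} \label{equi}
d_i(\psi_i(\zeta), \psi_i(\zeta')) \le C t^{-C} |\zeta - \zeta'| + C \sqrt{t}
\end{equation}
for all $\zeta, \zeta' \in \B$ and $t \in (0,T]$; compare
\cite[Lemma 3.1]{ST2}. (We need (B) only for radii at most $2$, since the
left-hand side is less than $2$.) Choosing first $t$ small and then
$|\zeta - \zeta'|$ small, we see that the $\psi_i$ are uniformly equicontinuous.

By the lower bound in (\ref{metrics}) at $t = 0$, a curve that starts at $x_i$
and leaves $\psi_i(\B)$ has $g_i$-length at least $\delta$. So
$B(x_i, \delta) \subset \psi_i(\B)$, and hence
\begin{equation} \label{inside}
\text{minimizing geodesics between points of $B(x_i, \delta/2)$ lie in
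$\psi_i(\B)$.}
\end{equation}
It follows that on $B(x_i, \delta/2)$, the inverse $\phi_i = \psi_i^{-1}$ is
$\delta^{-1}$-Lipschitz and $|\phi_i| \le \frac12$.

Put $U = B(x, \delta/2)$. By the Arzel\`a-Ascoli theorem, along a subsequence
$\psi_i$ converges uniformly to a continuous map $\psi : \B \to X$, and $\phi_i$
converges to a Lipschitz map $\phi : U \to \B$. In the limit, $\psi \circ \phi$
is the identity on $U$, and $\phi \circ \psi$ is the identity on the open set
$\psi^{-1}(U)$. Thus $\phi$ is a homeomorphism from $U$ onto an open subset of
$\C^n$.

For each $k$, finitely many such sets $U$ cover $B(p_\infty, k)$. Pass to a
diagonal subsequence along which all of these countably many charts converge. If
$(U', \phi')$ is a second chart, then on $\phi(U \cap U')$ the transition map
$\phi' \circ \psi$ is a locally uniform limit of the holomorphic maps
$\phi_i' \circ \psi_i$. It is therefore holomorphic. The flows for different
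values of $k$ need not agree, since every $\psi_i$ is holomorphic for the
original complex structure of $M_i$.
\end{proof}

\subsection{Semicontinuity of area}

Let $\iota : \overline{D} \to X$ be an embedded holomorphic disk. Fix one of the
charts $(U, \phi)$, keep the notation above, and put
$\Omega = D \cap \iota^{-1}(U)$. The map
$\sigma = \phi \circ \iota : \Omega \to \B$ is holomorphic and injective. The
maps $\iota_i = \psi_i \circ \sigma : \Omega \to M_i$ are holomorphic and
converge uniformly to $\iota$. Define $\lambda_i(t)$ by
$\sigma^* h_i(t) = \lambda_i(t) |dz|^2$, so that
$\iota_i^* g_i = \lambda_i(0) |dz|^2$.

\begin{proposition} \label{area}
For every nonnegative $\chi \in C_c^\infty(\Omega)$,
\[
\limsup_{i \to \infty} \int \chi \, \lambda_i(0) \le \int \chi \, dA.
\]
\end{proposition}
\begin{proof}
We compare both sides with the area at a time $t \in (0,T]$. The Ricci form of
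$h_i$ is $-\sqrt{-1} \partial \overline{\partial} \log \det h_i$, where $h_i$ is
viewed as a Hermitian matrix. So the flow equation pulls back under $\sigma$ to
\[
\partial_t \lambda_i = \triangle \big( (\log \det h_i) \circ \sigma \big).
\]
By (\ref{metrics}), $|\log \det h_i(t)| \le C(1 + |\log t|)$. Integrating by
parts gives
\begin{equation} \label{early}
\int \chi \, \lambda_i(0) \le \int \chi \, \lambda_i(t) +
C \| \triangle \chi \|_{L^1} \int_0^t (1 + |\log \tau|) \, d\tau.
\end{equation}
The last term is independent of $i$ and tends to zero with $t$. It therefore
suffices to show, for fixed $t > 0$, that
\begin{equation} \label{late}
\limsup_{i \to \infty} \int \chi \, \lambda_i(t) \le e^{Ct} \int \chi \, dA.
\end{equation}

The Christoffel symbols of $h_i(T)$ are bounded uniformly in $i$, by (D). They
evolve by $\partial_t \Gamma = h_i^{-1} * \nabla \Ric$, which is uniformly
bounded on $[t,T]$ by (C) and (\ref{metrics}). Hence the metrics $h_i(t)$ are
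bounded in $C^1(\B)$. Choose a subsequence that realizes the upper limit in
(\ref{late}), and along which $h_i(t)$ converges uniformly to a continuous
Riemannian metric $h$ on $\B$. By the area formula, the left-hand side of
(\ref{late}) is the integral of $\chi \circ \sigma^{-1}$ over $\sigma(\Omega)$,
with respect to the two dimensional Hausdorff measure of $d_h$.

From (\ref{inside}) and $h_i(t) \le e^{Ct} h_i(0)$, the map $\phi_i$ is
$e^{Ct/2}$-Lipschitz from $(B(x_i, \delta/2), d_i)$ to $(\B, d_{h_i(t)})$. So
$\phi : (U,d) \to (\B, d_h)$ is $e^{Ct/2}$-Lipschitz. It therefore increases two
dimensional Hausdorff measure by a factor of at most $e^{Ct}$. This proves
(\ref{late}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(2)]
We may assume (\ref{diam}). Given $p \in X$, choose $q_i \in M_i$ converging to
$p$. Then $d_{K,q_i}^2 \circ \iota_i$ converges uniformly on $\Omega$ to
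$u = d_{K,p}^2 \circ \iota$. For nonnegative $\chi \in C_c^\infty(\Omega)$,
Propositions \ref{differential} and \ref{area} give
\[
\int u \, \triangle \chi =
\lim_{i \to \infty} \int \left( d_{K,q_i}^2 \circ \iota_i \right) \triangle \chi
\le 4 \limsup_{i \to \infty} \int \chi \, \lambda_i(0)
\le 4 \int \chi \, dA.
\]
As the chart varies, the sets $\Omega$ cover $D$. By a partition of unity,
$\int u \, \triangle \chi \le 4 \int \chi \, dA$ for all nonnegative
$\chi \in C_c^\infty(D)$. Lemma \ref{jensen} now gives (\ref{disk}).
\end{proof}

\end{document}
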